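\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,paralist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Stanley's $h$-vector conjecture for matroids of rank five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley conjectured in 1977 that the $h$-vector of a matroid is a pure $O$-sequence. The
conjecture was known up to rank four, and we prove it in rank five. For an arbitrary basis $B_0$
we construct a pure multicomplex in which the monomials with a given support are counted by the
$h$-vector of a minor on $B_0$. The main idea is to choose a few fundamental circuits that cover
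$B_0$ and to let them alone extend monomials to larger supports. This leaves enough freedom to
fit the remaining pieces together. The proof uses no computer and no classification of matroids,
and it applies to non-representable matroids. The conjecture remains open from rank six on.
\end{abstract}

\section{Introduction}

The independence complex of a matroid is Cohen--Macaulay, so its $h$-vector counts, degree by
degree, a family of monomials closed under division. Matroid complexes have much more structure
than general Cohen--Macaulay complexes, and Stanley proposed that this is reflected in the family
of monomials.

\begin{conj}[\cite{Stanley}]\label{conj:Stanley}
For every matroid $M$ there is a multicomplex with degree sequence $h(M)$ whose maximal monomials
all have the same degree.
\end{conj}

One line of work on this problem treats matroids with a special presentation. The conjecture
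holds for cographic matroids \cite{Merino}, lattice path matroids \cite{Schweig}, cotransversal
matroids \cite{Oh1}, positroids \cite{HLO}, paving matroids \cite{MNRV}, internally perfect
matroids \cite{Dall} and matroids with a cycle system \cite{CDMPY}. A second line treats all
matroids for which some parameter is small. The conjecture holds in rank three \cite{HSZ,DKK}, in
corank two and on at most nine elements \cite{DKK}, and when the last nonzero entry of the
$h$-vector is at most five \cite{CKV}. Klee and Samper \cite{KS} settled rank four with the help
of a computer, and Oh \cite{Oh2} recently gave a second proof in that rank.

The approach of Klee and Samper is to fix a basis $B_0$, to use one variable for each element
outside $B_0$, and to prescribe how many monomials of each degree have a given support. Samper
\cite{Samper} extended this program to a class of ordered simplicial complexes, and asked whether
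an algorithm of the same kind can deal with rank five. We prove Stanley's conjecture in that
rank, with the supports that the program prescribes.

\begin{thm}\label{thm:main}
Let $M$ be a matroid of rank at most five and let $B_0$ be any basis of $M$. There is a pure
multicomplex $\OO$, in variables indexed by the elements outside $B_0$, with the following
properties. The support of each monomial of $\OO$ is an independent set. For every independent
set $J$ disjoint from $B_0$ and every $k$, exactly $h_k((M/J)|B_0)$ monomials of $\OO$ have
support $J$ and degree $|J|+k$. In particular, $h(M)$ is a pure $O$-sequence.
\end{thm}

Rank five is the first rank in which a monomial supported on three elements can have degree two
more than the size of its support. Such monomials are constrained by the choices made for three
different pairs of elements, and these choices can conflict. The constructions of
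\cite{CDMPY,Oh2} follow a natural rule: an element of $B_0$ that lies in only one of the
fundamental circuits under consideration is always charged to that circuit. In rank five this
rule can make purity impossible, and so can abandoning it altogether
(Example~\ref{ex:binary}). We impose it only on a small family of fundamental circuits that
covers $B_0$.

Our results can be summarized as follows.
\begin{compactitem}
\item Conjecture~\ref{conj:Stanley} holds for every matroid of rank five. The argument is
self-contained and also covers the smaller ranks.
\item For an ordered matroid of rank at most five, the monomials can be matched with the bases so
that degrees record internal passivity and supports record the part outside the first basis.
These are parts i and ii of \cite[Conjecture 7.4]{Samper}.
\item The conjecture also holds after the elements outside $B_0$ are replaced by series classes
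of arbitrary sizes. The resulting matroids have unbounded rank.
\end{compactitem}

Section~\ref{sec:prelim} fixes notation and collects facts about fundamental circuits.
Section~\ref{sec:systems} reduces the theorem to the construction of one small multicomplex for
each support. Section~\ref{sec:pairs} treats supports with two elements. For larger supports,
Section~\ref{sec:linear} selects the linear monomials and Section~\ref{sec:quadratic} selects the
quadratic ones. Section~\ref{sec:proof} assembles the proof and gives its consequences, and
Section~\ref{sec:questions} lists questions and remarks.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Oxley} for matroid terminology, and we write $J+s$ and $J-s$ for $J\cup\{s\}$ and
$J\setminus\{s\}$. The \emph{$h$-polynomial} of a matroid $M$ of rank $d$ is
\[
h(M,t)=\sum_k h_k(M)t^k=\sum_{I\text{ independent}}t^{|I|}(1-t)^{d-|I|}.
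\]
It does not change when loops or coloops are deleted. A \emph{multicomplex} is a finite nonempty
set of monomials that is closed under division. It is \emph{pure} if its maximal monomials have
the same degree, and its \emph{degree sequence} lists the number of monomials of each degree. A
\emph{pure $O$-sequence} is the degree sequence of a pure multicomplex.

Loops and coloops play no role in Theorem~\ref{thm:main}, so from now on $M$ has neither. Fix a
basis $B_0$. Its elements are called \emph{columns}, and the other elements of $M$ are called
\emph{rows}. For a row $r$, let $A_r$ be the set of columns such that $A_r+r$ is a circuit. We
say that $r$ \emph{contains} the columns of $A_r$. Every column is contained in some row.

A \emph{row set} is an independent set of rows. Row sets of sizes two and three are called
\emph{pairs} and \emph{triples}. For a row set $J$ put
\[
A_J=\bigcup_{r\in J}A_r,\qquad \Gamma_J=(M/J)|A_J,\qquad \delta(J)=|A_J|-|J|.
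\]
A column is \emph{private to $r$ in $J$} if $r$ is the only row of $J$ that contains it. Let
$L(J)$ be the set of columns in the closure of $J$, and let $\kappa(J)=|L(J)|\le|J|$. For
$c\in L(J)$ there is a unique $J_c\subseteq J$ such that $J_c+c$ is a circuit. If $P\subseteq J$,
then $c\in L(P)$ exactly when $J_c\subseteq P$.

\begin{lemma}\label{lem:basic}
Let $J$ be a row set.
\begin{compactenum}
\item[i.] Let $C\subseteq J\cup B_0$ be a circuit. Every column of $C$ is contained in a row of
$C$, and a column contained in exactly one row of $C$ belongs to $C$. In particular, if $c$ is
private to $r$ in $J$, then $C$ contains both of $c,r$ or neither.
\item[ii.] The matroid $\Gamma_J$ has rank $\delta(J)$, it has no coloops, and its set of loops
is $L(J)$. The matroid $(M/J)|B_0$ is obtained from it by adding coloops.
\item[iii.] We have $h_1(\Gamma_J)=|J|-\kappa(J)$, and this number is positive if and only if
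$\delta(J)>0$. If $\delta(J)=2$ and $\Gamma_J$ has $\pi$ circuits of size two, then
$h_2(\Gamma_J)=\binom{h_1(\Gamma_J)+1}{2}-\pi$.
\item[iv.] If $\{c,c'\}$ is a cocircuit of $\Gamma_J$, then every circuit
$C\subseteq J\cup B_0$ contains both of $c,c'$ or neither.
\end{compactenum}
\end{lemma}

\begin{proof}
A column $c$ and the rows containing it form a cocircuit of $M$. A circuit and a cocircuit never
meet in exactly one element, which gives part i. In particular, every circuit in $J\cup B_0$ lies
in $J\cup A_J$. The set $A_J$ is independent and spans $J$, and each $c\in A_r$ is spanned by
$A_r-c+r$. Part ii follows.

If $\Gamma_J$ has $f_i$ independent sets of size $i$, then $h_1=f_1-\delta(J)$ and
$f_1=|A_J|-\kappa(J)$. In positive rank $f_1>\delta(J)$, since there are no coloops. In rank two,
$h_2=1-f_1+f_2$ and $f_2=\binom{f_1}{2}-\pi$. This proves part iii. Finally, a cocircuit of
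$\Gamma_J$ is a cocircuit of $M|(J\cup A_J)$, which gives part iv.
\end{proof}

Sorting the independent sets of $M$ by their rows gives the decomposition of Klee and Samper
\cite{KS}:
\begin{equation}\label{eq:KS}
h(M,t)=\sum_{J\text{ row set}}t^{|J|}\,h(\Gamma_J,t).
\end{equation}

\section{Compatible systems}\label{sec:systems}

In this section we state what has to be constructed for each summand of \eqref{eq:KS}. Write
$x^J=\prod_{r\in J}x_r$.

\begin{defn}\label{def:system}
A \emph{compatible system} assigns to each row set $J$ a multicomplex $O_J$ in the variables
$x_r$, $r\in J$, so that the following conditions hold.
\begin{compactenum}
\item[(C1)] The degree sequence of $O_J$ is $h(\Gamma_J)$, and every maximal monomial of $O_J$
has degree $\delta(J)$.
\item[(C2)] If $P\subseteq J$, every monomial of $O_J$ that only involves variables of $P$
belongs to $O_P$.
\item[(C3)] If $A_J\ne B_0$, there is a row $s\notin J$ such that $J+s$ is a row set and
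$O_J\subseteq O_{J+s}$.
\end{compactenum}
\end{defn}

\begin{prop}\label{prop:glue}
Given a compatible system, the set $\OO=\{x^Jm: J\text{ a row set},\ m\in O_J\}$ is a pure
multicomplex with the properties listed in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
The monomial $x^Jm$ has support $J$, so the counts follow from (C1) and \eqref{eq:KS}. Let
$r\in J$. If $x_r$ divides $m$, then $m/x_r\in O_J$. If it does not, then $m\in O_{J-r}$ by (C2).
In both cases $x^Jm/x_r\in\OO$, so $\OO$ is a multicomplex. If $x^Jm$ is maximal, then $m$ has
degree $\delta(J)$ by (C1), and $A_J=B_0$ by (C3). Hence $x^Jm$ has degree $|B_0|$.
\end{proof}

For at most one row there is no choice. We set $O_\emptyset=\{1\}$. The matroid $\Gamma_{\{r\}}$
is a circuit on $A_r$, and we set $O_{\{r\}}=\{x_r^e:0\le e<|A_r|\}$.

\section{Leaders and pairs of rows}\label{sec:pairs}

We now single out the rows that will be responsible for (C3), and use them to define $O_P$ for
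every pair $P$. This section applies in any rank.

Choose rows $s_1,\dots,s_q$ that together contain all the columns, and such that each $s_k$
contains a column that none of $s_1,\dots,s_{k-1}$ contains. Call them \emph{leaders}. Fix a
total order on the rows in which $s_1>\dots>s_q$ and every other row is smaller than $s_q$. Thus
\emph{each leader contains a column that no larger row contains}, and every row larger than a
leader is a leader. A leader $s\in J$ is \emph{exposed in $J$} if it has a private column in $J$.
It is then exposed in every subset of $J$ to which it belongs.

Let $P=\{u,v\}$ be a pair with $u<v$, and put $w=|A_P|$. The matroid $M|(P\cup A_P)$ has corank
two and no coloops. Its ground set is therefore partitioned into series classes, and its circuits
are the complements of these classes. The circuits $A_u+u$ and $A_v+v$ show that
$(A_v\setminus A_u)+v$ and $(A_u\setminus A_v)+u$ are two of the classes. The nonempty
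intersections of the classes with $A_P$ are called the \emph{blocks} of $P$.

The dual of $\Gamma_P$ has rank two, and the blocks are its parallel classes. So there are at
least two blocks, and the circuits of $\Gamma_P$ are their complements in $A_P$. By
Lemma~\ref{lem:basic}.iv, two columns of $A_P$ that form a cocircuit of $\Gamma_J$, for some row
set $J\supseteq P$, lie in the same block.

List the blocks as $X_1,\dots,X_m$ according to the following rules.
\begin{compactitem}
\item If $A_v\setminus A_u$ is nonempty, it comes last.
\item If $u$ is a leader, then $A_u\setminus A_v$, which is nonempty, comes first.
\item The remaining blocks are listed in weakly decreasing order of size.
\end{compactitem}
Put $p_k=|X_1|+\dots+|X_k|$ and $p_0=0$. Let $O_P$ be the set of divisors of the monomials
\[
x_u^{\,p_k-1}x_v^{\,w-p_k-1},\qquad 1\le k\le m-1.
\]
Staircases of this kind also appear in corank two in \cite{DKK,CKV}. What matters here is the
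order of the blocks. For $r\in P$, let $e_P(r)$ be the least $e$ such that $x_r^e\notin O_P$. A
\emph{relation} of $P$ is a monomial in $x_u,x_v$ that is minimal among those outside $O_P$.

\begin{lemma}\label{lem:pair}
Let $P=\{u,v\}=\{r,r'\}$ with $u<v$.
\begin{compactenum}
\item[i.] $O_P$ satisfies (C1). The relations of $P$ correspond bijectively to the circuits of
$\Gamma_P$, and the degree of a relation is the size of its circuit.
\item[ii.] We have $|A_r\setminus A_{r'}|\le e_P(r)\le|A_r|$.
\item[iii.] If $r'$ is a leader and $A_{r'}\not\subseteq A_r$, then $e_P(r)=|A_r|$. This applies
in particular to every leader $r'<r$.
\item[iv.] If $u$ is not a leader, then $e_P(u)\ge|X|$ for every block $X\subseteq A_u$.
\item[v.] Suppose that $x_ux_v$ is a relation. Then the list of blocks is $\{c\},X,\{c'\}$, and
the circuit of this relation is $\{c,c'\}$. If $|X|=1$, then $x_u^2$ and $x_v^2$ are relations as
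well. If $|X|\ge2$, there is no other relation of degree two, $u$ is a leader and
$A_u\setminus A_v=\{c\}$.
\end{compactenum}
\end{lemma}

\begin{proof}
The relations are the monomials $x_u^{p_{k-1}}x_v^{w-p_k}$ for $1\le k\le m$. We match the $k$th
one with the circuit $A_P\setminus X_k$. Consecutive relations have a least common multiple of
degree $w$, so the generating function of $O_P$ is
\[
(1-t)^{-2}\Big(1-\sum_{k=1}^m t^{\,w-|X_k|}+(m-1)t^w\Big).
\]
Choose each element of $A_P$ independently with probability $t$. The chosen set is independent in
$\Gamma_P$ with probability $(1-t)^2h(\Gamma_P,t)$. Since any two circuits have union $A_P$, this
probability is also the expression in large parentheses. This proves part i.

We have $e_P(u)=w-|X_m|\ge|X_1|$ and $e_P(v)=w-|X_1|\ge|X_m|$. The rules give
$|X_m|\ge|A_v\setminus A_u|$, with equality if that set is nonempty. They also give
$|X_1|\ge|A_u\setminus A_v|$, with equality if $u$ is a leader. If $u$ is not a leader, $X_1$ is
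a largest block inside $A_u$. Parts ii, iii and iv follow.

In part v we have $p_{k-1}=w-p_k=1$ for some $k$, which forces the stated list. The other two
relations have degree $|X|+1$. If $|X|\ge2$, the first block is smaller than the second, and the
rules allow this only when $u$ is a leader.
\end{proof}

\section{The linear monomials}\label{sec:linear}

From here on $M$ has rank at most five. By Lemma~\ref{lem:basic}.iii, exactly $\kappa(J)$ of the
variables of $J$ must be missing from $O_J$. The purpose of this section is to choose them
consistently for all $J$. We begin with triples in which a single variable survives.

Let $J$ be a triple with $\kappa(J)=2$, and put $D=A_J\setminus L(J)$. The restriction of
$\Gamma_J$ to $D$ has corank one and no loops or coloops. Hence $D$ is a circuit of size
$\delta(J)+1\ge2$, and any two of its elements form a cocircuit. By Lemma~\ref{lem:basic}.iv,
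each row of $J$ contains either all of $D$ or none of it. Moreover, $D$ lies inside one block of
each pair $P\subset J$ with $D\subseteq A_P$. Let $J_D$ be the set of rows of $J$ that contain
$D$.

If $|J_D|=1$, let $\rho(J)$ be its element. Otherwise let $J'$ consist of the rows of $J_D$ that
are not exposed leaders in $J$, and put
\[
\rho(J)=\begin{cases}\min J'&\text{if $\min J'$ is not a leader},\\
\max J'&\text{if $\min J'$ is a leader}.\end{cases}
\]

\begin{lemma}\label{lem:rho}
The row $\rho=\rho(J)$ is well defined, and $e_P(\rho)\ge|D|$ for both pairs $P\subset J$ that
contain it. If $\rho$ is an exposed leader in $J$, then $\rho\notin J_c$ for every $c\in L(J)$.
\end{lemma}

\begin{proof}
Suppose first that $|J_D|=1$. Then the columns of $D$ are private to $\rho$, and the claims
follow from Lemmas~\ref{lem:pair}.ii and \ref{lem:basic}.i.

Now let $|J_D|\ge2$, and suppose that every row of $J_D$ has a private column in $J$. Take
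$r\in J_D$ with a private column $c$. Then $c\notin D$, so $c\in L(J)$ and $r\in J_c$. The
circuit $J_c+c$ avoids $D$, so it contains a second row of $J_D$. It then contains a private
column of that row as well, although $c$ is its only column. This contradiction shows that
$J'\ne\emptyset$. By construction $\rho$ is not an exposed leader.

Let $P=\{\rho,r\}$. If $r\notin J_D$, the inequality follows from Lemma~\ref{lem:pair}.ii. If $r$
is an exposed leader in $J$, it follows from Lemma~\ref{lem:pair}.iii. Otherwise $r\in J'$. Then
either $\rho<r$ and $\rho$ is not a leader, or $r<\rho$ and $r$ is a leader. These two cases are
covered by parts iv and iii of Lemma~\ref{lem:pair}.
\end{proof}

\begin{prop}\label{prop:inert}
One can choose a subset $S(J)\subseteq J$ of \emph{inert} rows for every row set $J$, so that the
following hold.
\begin{compactenum}
\item[(S1)] $|S(J)|=\kappa(J)$.
\item[(S2)] If $P\subseteq J$, then $S(P)\subseteq S(J)$.
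\item[(S3)] If $s$ is an exposed leader in $J$ and $s\in J_c$ for some $c\in L(J)$, then
$s\in S(J)$.
\item[(S4)] If $|J|\le2$, then $S(J)=\{r\in J:x_r\notin O_J\}$. If $|J|=3$ and $\kappa(J)=2$,
then $S(J)=J-\rho(J)$.
\end{compactenum}
Moreover, every exposed leader $s$ in $J$ satisfies
\begin{equation}\label{eq:persist}
S(J)\subseteq S(J-s)+s.
\end{equation}
\end{prop}

\begin{proof}
We first deduce \eqref{eq:persist} from the other properties. If $c\in L(J)\setminus L(J-s)$,
then $s\in J_c$, so the circuit $J_c+c$ contains every private column of $s$. Thus there is at
most one such $c$. If there is none, then $S(J)=S(J-s)$ by (S1) and (S2). If there is one, then
$S(J)=S(J-s)+s$ by (S1), (S2) and (S3).

We construct the sets in order of increasing $|J|$. When $\kappa(J)$ is $0$ or $|J|$ there is no
choice and nothing to check. This disposes of all row sets of size at most one or equal to five.

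\emph{Pairs.} Define $S(J)$ by (S4). Parts i and ii of Lemma~\ref{lem:pair} give (S1) and (S2).
Let $J=\{r,s\}$, where $s$ is an exposed leader. By Lemma~\ref{lem:pair}.iii, the row $r$ is
inert in $J$ only if it is inert in $\{r\}$. If $s$ lies in some $J_c$, then
$\kappa(J)>\kappa(\{r\})$, so $s$ is inert. This is (S3).

\emph{Triples.} If $\kappa(J)=2$, define $S(J)$ by (S4), and apply Lemma~\ref{lem:rho}. Suppose
that $L(J)=\{c\}$. If $J_c\ne J$, put $S(J)=S(J_c)$. The required properties are inherited from
$J_c$. If $J_c=J$, then no column other than $c$ is private in $J$. Let $S(J)$ consist of the row
to which $c$ is private if there is one, and of an arbitrary row otherwise.

\emph{Row sets of size four.} Let $U$ be the union of the sets $S(T)$ and let $L'$ be the union
of the sets $L(T)$, where $T$ runs over the triples in $J$. We claim that
\begin{equation}\label{eq:claim}
|U|\le|L'|.
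\end{equation}
Assume this for the moment. An exposed leader that lies in some $J_c\ne J$ already belongs to
$U$. If $J_c=J$ for some $c$, then $|L'|<\kappa(J)$, and at most one row has a private column in
$J$. So (S2) and (S3) require at most $\kappa(J)$ rows to be inert. We enlarge this collection
arbitrarily to a set $S(J)$ of size $\kappa(J)$.

To prove \eqref{eq:claim} we may assume that $|L'|\le3$. For triples $T,T'\subset J$ we have
\[
L(T\cap T')=L(T)\cap L(T'),\qquad S(T\cap T')\subseteq S(T)\cap S(T').
\]
In particular, $L(T)\subseteq L(T')$ implies $S(T)\subseteq S(T')$. Hence $U$ is the union of the
sets $S(T)$ over a family of triples whose sets $L(T)$ are pairwise incomparable. If these sets
$L(T)$ are pairwise disjoint, then \eqref{eq:claim} holds. Otherwise $|L'|=3$, and they are two
or three of the two-element subsets of $L'$. Any two of the corresponding sets $S(T)$ intersect,
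so their union has at most three elements. This settles the case of two triples.

In the remaining case the triples are $\{i,j,k\}$, $\{i,j,l\}$ and $\{i,k,l\}$, and we name the
rows so that $j<k<l$. For $r\in\{j,k,l\}$, the set $L(\{i,r\})$ consists of one column $c_r$, and
these three columns are distinct. Each pair $\{i,r\}$ has exactly one inert row. If two of these
inert rows differ, they form the set $S(T)$ of one of the triples. That set is then contained in
the union of the other two, and $|U|\le3$.

We may therefore assume that $i$ is the inert row of all three pairs. Since $L(\{i\})$ is empty,
$\{i,r,c_r\}$ is a circuit for each $r$. By Lemma~\ref{lem:basic}.i, the sets $A_i$ and $A_r$
agree outside $c_r$. Thus in each of the three triples, every row contains the set $D$ of that
triple.

Suppose that $r\in\{j,k,l\}$ is a leader. We have $e_{\{i,r\}}(i)=1<|A_i|$, so
Lemma~\ref{lem:pair}.iii shows that $i<r$. Lemma~\ref{lem:pair}.iv then shows that $i$ is a
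leader. A column of $i$ that no larger row contains must therefore be $c_r$. As the $c_r$ are
distinct, at most one of $j,k,l$ is a leader, and so $j$ is not one.

In the triples $\{i,j,k\}$ and $\{i,j,l\}$, the row $j$ thus belongs to $J'$, and
$\rho=\min J'\in\{i,j\}$. Since $i$ is inert, $\rho=j$ in both. Hence $j\notin U$, which proves
\eqref{eq:claim}.
\end{proof}

Fix sets $S(J)$ as in the proposition. If $|J|\ge3$ and $\delta(J)\le1$, we define
\[
O_J=\{1\}\cup\{x_r:r\in J\setminus S(J)\}.
\]
This satisfies (C1) by Lemma~\ref{lem:basic}.iii. The only row sets left are the triples with
$\delta(J)=2$.

\section{The quadratic monomials}\label{sec:quadratic}

Throughout this section $J$ is a triple with $\delta(J)=2$. Thus $M$ has rank five, $A_J=B_0$,
and $\Gamma_J$ has rank two. The variables $x_r$ with $r\in J\setminus S(J)$ are called
\emph{mobile}, and there are $a=3-\kappa(J)\ge1$ of them. Let $\pi$ be the number of two-element
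circuits of $\Gamma_J$, and put
\[
b=h_2(\Gamma_J)=\tbinom{a+1}{2}-\pi.
\]
A \emph{quadric} is a monomial of degree two. A quadric in the mobile variables is
\emph{admissible} if it belongs to $O_P$ for every pair $P\subset J$ that contains its support.
Otherwise it is \emph{blocked}. By (S2), a blocked quadric is a relation of some pair in $J$.

If $a=1$, then $|D|=3$ and $b=1$, and the square of the mobile variable is admissible by
Lemma~\ref{lem:rho}. For $a\ge2$, that is for $\kappa(J)\le1$, we use the following three
observations.
\begin{compactenum}
\item[(O1)] A two-element circuit of $\Gamma_P$, where $P\subset J$ is a pair, is a circuit of
$\Gamma_J$. Indeed, if one of its elements became a loop, so would the other.
\item[(O2)] If a two-element set $Y$ is a circuit of both $\Gamma_{\{r,r'\}}$ and
$\Gamma_{\{r,r''\}}$, where $J=\{r,r',r''\}$, then $Y=A_r$. Indeed, by (O1) the set $J\cup Y$
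contains a unique circuit of $M$, and its only possible row is $r$.
\item[(O3)] The circuit attached to a blocked quadric $x_ux_v$ is not a cocircuit of $\Gamma_J$.
Indeed, its two elements lie in different blocks, by Lemma~\ref{lem:pair}.v.
\end{compactenum}

\begin{lemma}\label{lem:enough}
There are at least $b$ admissible quadrics.
\end{lemma}

\begin{proof}
We may assume that $a\ge2$. Let $\nu$ be the number of rows $r\in J$ with $|A_r|=2$. List the
relations of degree two of the three pairs in $J$, with repetitions. By (O1) and (O2), the list
has at most $\pi+\nu$ entries. Every blocked quadric occurs in it.

Let $|A_r|=2$. Then $x_r^2$ is a relation of each pair containing $r$ in which $r$ is not inert.
If $x_r$ is mobile, $x_r^2$ is therefore listed twice. If $x_r$ is not mobile, then $x_r^2$ is
not a blocked quadric, but it is still listed at least once. Otherwise $r$ would be inert in two
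pairs, and since $\kappa(J)\le1$ this would force $J_c=\{r\}$ for some $c$, so that $|A_r|=1$.
Each such $r$ thus accounts for one superfluous entry, and at most $\pi$ quadrics are blocked.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a set of at most $b$ admissible quadrics such that every mobile variable divides one of
them.
\end{lemma}

\begin{proof}
The case $a=1$ was treated above. The matroid $\Gamma_J$ has $a+2$ elements that are not loops,
and it has no coloops. If it has exactly two parallel classes, each of them is a cocircuit.

Let $a=2$. If $b\ge2$, any two admissible quadrics will do. Otherwise $b=1$ and the parallel
classes have sizes $2,2$. By (O1) and (O3), the product of the two mobile variables is then
admissible.

Let $a=3$. We first show that each variable divides an admissible quadric. Suppose that $x_r^2$,
$x_rx_{r'}$ and $x_rx_{r''}$ are all blocked. Put $P=\{r,r'\}$ and $P'=\{r,r''\}$, and choose the
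names so that $x_r^2\notin O_P$. By Lemma~\ref{lem:pair}.v, the set $A_P$ has three elements, and
any two of them form a circuit of $\Gamma_P$. So $A_P$ is a parallel class of $\Gamma_J$, and the
class sizes are $3,1,1$ or $3,2$.

By (O3), the circuit $Y$ attached to $x_rx_{r''}$ lies in $A_P$. By (O2) we get $Y=A_r$, and
hence $x_r^2\notin O_{P'}$. The same reasoning now shows that $A_{P'}$ is also the parallel class
of size three. This contradicts $|A_J|=5$.

If $b\ge3$, we choose one admissible quadric for each variable. Otherwise $b=2$, and $\Gamma_J$
has one parallel class $X$ of size three and one class $Y$ of size two. If a product of two
distinct variables is admissible, we take it together with an admissible multiple of the third
variable. It remains to rule out that all three products are blocked.

In that situation all three squares are admissible. Lemma~\ref{lem:pair}.v shows that each pair
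has exactly one two-element circuit, and (O3) shows that this circuit lies in $X$. Write
$J=\{i,j,k\}$ with $i<j<k$. Applied to $\{i,j\}$, Lemma~\ref{lem:pair}.v also shows that $i$ is a
leader and that $A_i\setminus A_j=\{c\}$ with $c\in X$. Some column of $i$ is contained in no
larger row, and this column must be $c$. So $c$ is private to $i$ in $J$. The circuit of $M$
inside $J\cup Y$ avoids $c$, and therefore avoids $i$. Thus $Y$ is a circuit of
$\Gamma_{\{j,k\}}$, which is impossible because $Y\not\subseteq X$.
\end{proof}

The quadrics must also be chosen with (C3) in mind.

\begin{prop}\label{prop:quadrics}
There is a set $Q_J$ of exactly $b$ admissible quadrics such that every mobile variable divides a
member of $Q_J$, and such that $Q_J$ contains all quadrics of $O_{J-s}$ for every exposed leader
$s$ in $J$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:enough}, it suffices to find a set of at most $b$ admissible quadrics with the
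two properties. Let $Z$ be the set of exposed leaders $s$ with $|A_{J-s}|=4$. For the other
exposed leaders, $O_{J-s}$ contains no quadrics. If $Z$ is empty, Lemma~\ref{lem:cover} applies,
so assume that it is not. Each $s\in Z$ has exactly one private column $c_s$. Let $T_s$ be the
set of quadrics in $O_{J-s}$, and let $T=\bigcup_{s\in Z}T_s$.

The members of $T_s$ are admissible. Their variables are mobile by \eqref{eq:persist}. If
$x_r^2\in T_s$, then $|A_r|\ge3$, so $x_r^2\in O_{\{r,s\}}$ by Lemma~\ref{lem:pair}.iii.
Moreover, the maximal monomials of $O_{J-s}$ have degree two. Hence every mobile variable other
than $x_s$ divides a member of $T_s$.

We now count $T$. For $X\subseteq B_0$, let $\mu(X)=\sum(-1)^{|Y|}$, where the sum is over the
subsets $Y\subseteq X$ that are independent in $\Gamma_J$. Then $b=\mu(B_0)$. For
$Z'\subseteq Z$, put $c(Z')=\{c_s:s\in Z'\}$. We claim that every nonempty $Z'$ satisfies
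\begin{equation}\label{eq:mu}
\Big|\bigcap_{s\in Z'}T_s\Big|=\mu\big(B_0\setminus c(Z')\big).
\end{equation}
By Lemma~\ref{lem:basic}.i, the rows of $Z'$ are coloops of $M|((J\cup B_0)\setminus c(Z'))$. So
the restrictions of $M/J$ and of $M/(J\setminus Z')$ to $B_0\setminus c(Z')$ are equal. There are
three cases.
\begin{compactitem}
\item If $Z'=\{s\}$, this restriction is $\Gamma_{J-s}$, and both sides of \eqref{eq:mu} equal
$h_2(\Gamma_{J-s})$.
\item If $Z'=J-r$, the restriction has three elements and its only circuit is $A_r$. The right
side is $1$ if $|A_r|=3$ and is $0$ otherwise. The intersection on the left can only contain
$x_r^2$, and by Lemma~\ref{lem:pair}.iii it does so exactly when $|A_r|=3$.
\item If $Z'=J$, the restriction consists of two coloops, and both sides vanish.
\end{compactitem}

Inclusion--exclusion now gives
\[
b-|T|=\sum_{Z'\subseteq Z}(-1)^{|Z'|}\mu\big(B_0\setminus c(Z')\big)
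=\sum_{\substack{Y\supseteq c(Z)\\ Y\text{ independent in }\Gamma_J}}(-1)^{|Y|}.
\]
If $|Z|\ge2$, the last sum is $0$ or $1$. Every mobile variable then divides a member of $T$, so
$T$ is the required set.

Let $Z=\{s\}$. If $c_s$ is a loop of $\Gamma_J$, the sum is $0$. In this case $s\in J_{c_s}$, so
$x_s$ is not mobile by (S3), and $T$ works again. If $c_s$ is not a loop, the sum is one less
than the number of bases of $\Gamma_J$ that contain $c_s$. There are at least two such bases,
since $\Gamma_J$ has no coloops. Thus $|T|<b$. If $x_s$ is mobile, we add to $T$ an admissible
quadric divisible by $x_s$, which exists by Lemma~\ref{lem:cover}.
\end{proof}

We let $O_J$ consist of $1$, the mobile variables and the members of $Q_J$. This is a
multicomplex that satisfies (C1).

\section{Stanley's conjecture in rank five}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have defined $O_J$ for every row set $J$ and checked (C1). By Proposition~\ref{prop:glue}, it
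remains to check (C2) and (C3). Note that in all cases $x_r\in O_J$ if and only if
$r\in J\setminus S(J)$.

Condition (C2) holds for pairs by Lemma~\ref{lem:pair}.ii. For larger row sets, it holds for
linear monomials by (S2), and for quadrics because they are admissible.

For (C3), choose a column outside $A_J$ and a leader $s$ that contains it. By
Lemma~\ref{lem:basic}.i, the set $J+s$ is independent, and $s$ is exposed in it. We need every
maximal monomial of $O_J$ to belong to $O_{J+s}$. For $\delta(J)\le1$ this follows from
\eqref{eq:persist}, and for $|J|=1$ it follows from Lemma~\ref{lem:pair}.iii. Since $|A_J|\le4$,
the only other possibility is $|J|=\delta(J)=2$. Then $J+s$ is a triple with $\delta(J+s)=2$, and
Proposition~\ref{prop:quadrics} applies.
\end{proof}

For a basis $B$ of an ordered matroid, let $IP(B)$ be its set of internally passive elements.

\begin{cor}
Let $M$ be an ordered matroid of rank at most five, with lexicographically first basis $B_0$.
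There is a bijection $B\mapsto m_B$ from the bases of $M$ onto a pure multicomplex such that
$m_B$ has degree $|IP(B)|$ and support $B\setminus B_0$.
\end{cor}

\begin{proof}
Let $J=B\setminus B_0$. By \cite[Theorem 7.3]{Samper}, the set $IP(B)$ is the union of $J$ and
the internally passive set of $B\cap B_0$ in $(M/J)|B_0$. The coefficient $h_k$ of a matroid
counts its bases with $k$ internally passive elements \cite{Bjorner}. So bases and monomials with
given support and degree are equal in number.
\end{proof}

\begin{cor}
Let $M$ be a loopless matroid of rank at most five with a basis $B_0$. Let $M'$ be obtained by
replacing each $r\notin B_0$ with $w_r\ge1$ elements in series. Then $h(M')$ is a pure
$O$-sequence.
\end{cor}

\begin{proof}
A set is independent in $M'$ exactly when the elements of $M$ whose replacements it fully
contains are independent in $M$. Summing over the row sets $J$, as in \eqref{eq:KS}, gives
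\[
h(M',t)=\sum_J h(\Gamma_J,t)\prod_{r\in J}t^{w_r}\prod_{r\notin J\cup B_0}(1+t+\dots+t^{w_r-1}).
\]
This is the generating function of the monomials $\prod_r x_r^{e_r}$ such that
$\prod_r x_r^{\max(0,\,e_r-w_r+1)}\in\OO$. They form a multicomplex. Its maximal members are the
maximal members of $\OO$ multiplied by $\prod_r x_r^{w_r-1}$, so it is pure.
\end{proof}

The following example shows why leaders and other rows have to be treated differently.

\begin{ex}\label{ex:binary}
Let $B_0=\{c_1,c_2,c_3,d,d'\}$ be a basis of $\mathbb F_2^5$. For $i=1,2,3$, let the row $r_i$ be
the sum of all columns other than $c_i$, and write $x_i$ for its variable. This matroid has
$h$-vector $(1,3,6,10,12,8)$. Each pair has blocks of sizes $1,1,3$. For the triple $J$, the
matroid $\Gamma_J$ has parallel classes $\{c_1,c_2,c_3\}$ and $\{d,d'\}$, so
$h(\Gamma_J)=(1,3,2)$.

Take $r_3>r_2$ as leaders. Then $O_{\{r_2,r_3\}}$ is generated by $x_2^3$ and $x_3^3$. For
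$j=2,3$, the multicomplex $O_{\{r_1,r_j\}}$ is generated by $x_1^3$ and $x_1^2x_j$. The
admissible quadrics are $x_1^2$, $x_1x_2$ and $x_1x_3$, and $Q_J=\{x_1x_2,x_1x_3\}$. The maximal
monomials of $\OO$ are
\[
x_2^4x_3,\quad x_2x_3^4,\quad x_1^4x_2,\quad x_1^3x_2^2,\quad x_1^4x_3,\quad x_1^3x_3^2,\quad
x_1^2x_2^2x_3,\quad x_1^2x_2x_3^2.
\]
If every pair were treated like $\{r_2,r_3\}$, only the three squares would be admissible, and no
two of them involve all three variables. If no pair were treated in this way, then $x_3^4$ would
be a maximal monomial of degree four.
\end{ex}

\section{Questions, remarks and future directions}\label{sec:questions}

\subsection{Questions}
\begin{compactitem}
\item We have not proved Conjecture~\ref{conj:Stanley} in general. Does every matroid of rank six
have a compatible system? Sections~\ref{sec:systems} and \ref{sec:pairs} apply without change.
One would have to select cubic monomials for triples, quadrics for row sets of size four, and
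inert rows for row sets of size five.
\item Is there a rule for the inert rows that satisfies (S1), (S2) and (S3) in every rank?
\end{compactitem}

\subsection{Remarks}
\begin{compactitem}
\item The leaders depend on the whole matroid. For this reason the construction need not commute
with restriction to subsets containing $B_0$. We do not claim parts iii and iv of
\cite[Conjecture 7.4]{Samper}, or the corresponding naturality conditions of \cite{KS}.
\item Products of pure multicomplexes in disjoint sets of variables are pure. Together with
\cite{DKK}, Theorem~\ref{thm:main} shows that any counterexample to Stanley's conjecture has a
connected component with rank at least six, corank at least three and at least ten elements.
\end{compactitem}

\end{document}
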